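\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\g}{\mathfrak g}
\newcommand{\kk}{\mathfrak k}
\newcommand{\m}{\mathfrak m}
\newcommand{\z}{\mathfrak z}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\ii}{{\rm i}}
\newcommand{\al}{\alpha}
\newcommand{\ep}{\varepsilon}

\begin{document}

\title{CLASSIFICATION OF INTEGRABLE CURVE FLOWS\\ IN COMPACT LIE GROUPS AND EXCEPTIONAL\\ HIERARCHIES FOR $SO(2r+1)$, $Sp(r)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Symmetry-integrable polynomial flows of non-stretching curves are classified in every compact simple Lie group, for every adjoint orbit of the tangent vector and at every order. A non-degenerate flow with one non-degenerate higher symmetry is shown to belong either to the bi-Hamiltonian hierarchy of NLS/mKdV type attached to the orbit, or to an exceptional hierarchy. Exceptional hierarchies exist precisely for the orbits $SO(2r+1)/U(r)$ and $Sp(r)/(U(1)\times Sp(r-1))$, and they are constructed together with their Lax pairs. As an application, the chiral Schr\"odinger map is integrable if and only if the orbit is Hermitian symmetric.
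\end{abstract}

\noindent{\bf AMS subject classifications.} 37K10, 37K25, 35Q55, 53C30

\section{Introduction}

Many soliton equations are the structure equations of a moving curve. For the Lie groups $SU(N)$ and $SO(N+1)$, Anco \cite{Anco1} used a parallel frame to obtain a bi-Hamiltonian hierarchy of non-stretching curve flows. It includes a chiral Schr\"odinger map and a chiral mKdV map, which induce vector NLS and mKdV equations. The tangent vector of these curves is confined to one particular adjoint orbit, a projective space or a quadric respectively.

Flows of this kind are now known much more widely. They exist in all Riemannian symmetric spaces \cite{Anco2}, in Hermitian symmetric Lie algebras \cite{LP,AA}, and on arbitrary adjoint orbits \cite{TT}; see also the recent work \cite{DDZ} on flag manifolds. For adjoint orbits the soliton equations come from the spectral problem of Fordy and Kulish \cite{FK}, and we call the resulting curve flows the \emph{standard hierarchy}. These are all existence results. They do not decide whether a Lie group carries other integrable curve flows.

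The present paper settles this question for polynomial flows whose highest derivative enters linearly with a constant invertible coefficient. The group is any compact simple Lie group, and the orbit and the order are arbitrary. Firstly, two families of hierarchies different from the standard one are constructed, in $SO(2r+1)$ and $Sp(r)$ (Theorem~\ref{exist}). Secondly, the list is shown to be complete: any two commuting flows of different orders lie in the standard hierarchy or in one of these exceptional hierarchies (Theorem~\ref{main}). Thus one higher symmetry implies infinitely many, and the hierarchies of \cite{Anco1} are the only ones on their orbits whenever the group is simple. Thirdly, we determine the orbits on which each of three natural forms of the chiral Schr\"odinger map is integrable (Corollary~\ref{schr}).

Related classifications cover vector equations of low order \cite{SoW}, and scalar and two-component equations of arbitrary order \cite{SaW,MNW}. We use the symbolic method of \cite{SaW}, and the formal symmetries and block diagonalization of \cite{MSY}. The latter are usually applied when the leading eigenvalues are distinct. The exceptional flows have repeated eigenvalues, and the main step here is a matrix integrability condition that covers this case. The exceptional Lax pairs are instances of Mikhailov's reduction group \cite{Mik}, close to those in \cite{GMV,Terng}, applied to two transitive actions from Onishchik's list \cite{Oni}.

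\section{Curve flows and parallel frames}

Let $G$ be a compact connected Lie group with simple Lie algebra $\g$ and a bi-invariant metric. Fix $0\ne a\in\g$. Let $K$ be its centralizer, $\g=\kk\oplus\m$ the orthogonal decomposition, and $\z$ the center of $\kk$. A curve $\gamma(x)$ has \emph{type $a$} if $\gamma^{-1}\gamma_x$ lies in the adjoint orbit $G/K$ of $a$. Such a curve has constant speed, and a rescaling of $x$ rescales $a$. There is a frame $f(x)\in G$ with
\[
\gamma^{-1}\gamma_x=\Ad(f)a,\qquad q:=f^{-1}f_x\in\m ,
\]
unique up to a constant right factor in $K$. The parallel frame of \cite{Anco1} is $f\exp(-xa/2)$, with $e_x=a$ and connection matrix $\Ad(\exp(xa/2))q$.

Consider an equation $\gamma^{-1}\gamma_t=\Ad(f)h$, where $h$ is a $K$-equivariant $\g$-valued polynomial in $q,q_x,\ldots$. It is invariant under left and right translations. If it preserves the type, write $f^{-1}f_t=w+\theta\in\m\oplus\kk$ and $\nabla_t=D_t+\ad\theta$. Cross-differentiation gives the structure equations
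\begin{gather}
D_xh+[q+a,h]+[a,w]=0,\label{tors}\\
\nabla_tq=D_xw+[q,w]_\m,\qquad [\nabla_t,D_x]=-\ad D_x\theta=\ad[q,w]_\kk .\label{curv}
\end{gather}
The $\m$-part of \eqref{tors} defines $w$. The $\kk$-part,
\begin{equation}\label{constr}
D_xh_\kk+[q,h_\m]_\kk=0,
\end{equation}
is the condition for the type to be preserved. By a \emph{curve flow} we mean an equation of this form satisfying \eqref{constr}. By \eqref{curv}, $\nabla_t$ maps equivariant differential polynomials to equivariant differential polynomials.

Give $D_x^jq$ the weight $j+1$. A flow has \emph{order} $n$ if the highest weight in $h$ is $n-1$. It is \emph{non-degenerate} if $n\ge2$ and the coefficient of $D_x^{n-2}q$ in $h$ is invertible on $\m$. A non-degenerate flow is \emph{integrable} if it commutes with a non-degenerate flow of higher order. A second flow will have time $\tau$ and be marked by tildes. Commuting flows satisfy
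\begin{equation}\label{comm}
\nabla_t\tilde w-\nabla_\tau w+[w,\tilde w]_\m=0,\qquad [\nabla_t,\nabla_\tau]=-\ad[w,\tilde w]_\kk .
\end{equation}

Choose a maximal torus of $K$, with roots $\Delta=\Delta_\kk\cup\Delta_\m$ and root vectors $e_\al$, and put $a_\al=\al(a)\in\ii\mathbb R$. A \emph{symbol} of a differential polynomial is obtained by substituting $q=\sum_{i=1}^k u_i\exp(\xi_ix)e_{\al_i}$ and taking the coefficient of $u_1\cdots u_k$ at $x=0$. It is a polynomial in the $\xi_i$ whose values have torus weight $\sum\al_i$. The symbols determine the part of degree $k$.

The constant term $h_0$ of $h$ lies in $\z$. The linear parts of $h$, $w$, $\nabla_tq$ multiply $e_\al$ by symbols $h_\al(\xi)$, $v_\al(\xi)$, $\omega_\al(\xi)$, related by
\begin{equation}\label{lin}
a_\al v_\al=\al(h_0)-(\xi+a_\al)h_\al,\qquad \omega_\al=\xi v_\al=d_\al\xi^n+\cdots .
\end{equation}
We call $\omega_\al$ the \emph{dispersions}. They agree on roots that differ by an element of $\Delta_\kk$, and non-degeneracy means that all $d_\al\neq0$. The quadratic part of \eqref{constr} gives $h_{-\al}(-\xi)=h_\al(\xi)$. Together with the reality of the flow, this yields
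\begin{equation}\label{skew}
\omega_{-\al}(-\xi)=-\omega_\al(\xi),\qquad \overline{\omega_\al(\xi)}=\omega_{-\al}(\bar\xi).
\end{equation}

The quadratic terms of a non-degenerate flow are indexed by \emph{triads}, that is, triples in $\Delta_\m$ with $\al_1+\al_2+\al_3=0$. Impose $\xi_1+\xi_2+\xi_3=0$. Abbreviate $e_i=e_{\al_i}$, $a_i=a_{\al_i}$, $h_i=h_{\al_i}(\xi_i)$, and so on, and let $(i,j,k)$ be a cyclic permutation of $(1,2,3)$. Put
\[
\Omega=\omega_1+\omega_2+\omega_3,\qquad \ell=a_i\xi_j-a_j\xi_i .
\]
Here $\Omega$ has degree exactly $n$, and $\ell$ does not depend on $i$. Write the symbols of $h$, $w$, $\nabla_tq$ on $(e_j,e_k)$ as $p_i$, $w_i$, $N_i$ times $[e_j,e_k]$. The cubic part of \eqref{constr} reads $\sum p_i[e_i,[e_j,e_k]]=0$. These three brackets span a plane and sum to zero, so $p_1=p_2=p_3=:p$. The structure equations become
\begin{equation}\label{quad}
a_iw_i=h_k-h_j-(\xi_i+a_i)p,\qquad N_i=v_k-v_j-\xi_iw_i .
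\end{equation}
Any three quantities $u_l$ satisfy $\ell\,(u_k-u_j)=\xi_i\sum a_lu_l-a_i\sum\xi_lu_l$. Apply this to $v_l$, and to $h_l$ with $\xi_l+a_l$ in place of $\xi_l$. By \eqref{lin} the result is
\begin{equation}\label{three}
w_i=\frac{\sum a_lv_l}{\ell}-\frac{\xi_i+a_i}{a_i}\,\Omega\phi,\qquad
g_i:=\frac{N_i}{\Omega}=-\frac{a_i}{\ell}+\frac{\xi_i(\xi_i+a_i)}{a_i}\,\phi ,
\end{equation}
where
\[
\phi:=\Omega^{-1}\Big(p-\ell^{-1}\sum a_lh_l\Big)
\]
is a rational function of degree at most $-3$. We call $\phi$ the \emph{coupling} of the triad.

Setting $\xi=-a_\al$ in \eqref{lin} recovers $h_0$, and then $h_\al$, from the dispersions. The coupling then gives $p$. Moreover, for commuting flows the quadratic symbol $\Omega\tilde N_i-\tilde\Omega N_i$ of $[\nabla_t,\nabla_\tau]q$ vanishes by \eqref{comm}. This proves the following.

\begin{proposition}\label{data}
The dispersions and couplings of a non-degenerate flow determine $h_0$ and the linear and quadratic parts of $h_\m$. Commuting non-degenerate flows have the same $g_i$ and $\phi$.
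\end{proposition}

\section{Standard hierarchies and exceptional hierarchies for $SO(2r+1)$, $Sp(r)$}

We use the formal diagonalization of Drinfeld and Sokolov \cite{DS}. Let $\hat a$ belong to a compact Lie algebra $\hat\g\supseteq\g$, with centralizer $\hat\kk$. Let $U=\lambda\hat a+O(1)$ be a series in $\lambda^{-1}$ with constant $K$-invariant coefficients in $\hat\kk$. Then there is a unique $\Phi=\exp\sum_{j\ge1}\lambda^{-j}\ad\Phi_j$, with $\hat\kk^\perp$-valued differential polynomials $\Phi_j$, such that $\Phi^{-1}(D_x+q+U)$ has coefficients in $\hat\kk$. The $\Phi_j$ are found recursively by inverting $\ad\hat a$ on $\hat\kk^\perp$, so they are $K$-equivariant of weight at most $j$. For $b$ central in $\hat\kk$, the series $Q=\Phi b=\sum_{j\ge0}Q_j\lambda^{-j}$ satisfies
\begin{equation}\label{res}
D_xQ+[q+U,Q]=0,\qquad Q_0=b .
\end{equation}
For $n\geq1$ put $P(\lambda)=\sum_{j<n}\lambda^{n-j}Q_j$. In both constructions below we obtain $V(\lambda)$ and $w\in\m$ such that
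\begin{equation}\label{lax}
[w,U]=D_xV+[q+U,V],\qquad U(1)=a,\qquad V(1)\in\g .
\end{equation}
At $\lambda=1$ this is \eqref{tors}, so $h=V(1)$ defines a curve flow. For general $\lambda$ it says that $\mathcal U=\Ad(f)U$ and $\mathcal V=\Ad(f)V$ form a Lax pair: $\mathcal U_t=\mathcal V_x+[\mathcal U,\mathcal V]$.

First take $\hat\g=\g$, $U=\lambda a$, $b\in\z$, $V=P$ and $w=(Q_n)_\m$. Then \eqref{lax} follows from \eqref{res}, whose linear part gives
\begin{equation}\label{stdisp}
\omega_\al(\xi)=-\al(b)(-\xi/a_\al)^n .
\end{equation}
The real span of these flows, over all $n$ and $b$, is the \emph{standard hierarchy}. The induced equations on $q$ are the bi-Hamiltonian soliton equations of \cite{FK,TT}. For the two orbits used in \cite{Anco1} it is the span of the $0,+1,+2,\ldots$ flows found there.

Next let $r\ge2$, and let $\g$ be the fixed algebra of an involution $\sigma$ of $\hat\g$, as follows:
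\[
\begin{array}{llll}
\g&\hat\g&\hat a&\sigma\hat a\\[2pt]
\mathfrak{so}(2r+1)&\mathfrak{so}(2r+2)&\frac12\diag({\sf j},\ldots,{\sf j},{\sf j})&\frac12\diag({\sf j},\ldots,{\sf j},-{\sf j})\\[2pt]
\mathfrak{sp}(r)&\mathfrak{su}(2r)&\ii(E_{11}-\frac1{2r}I)&-\ii(E_{r+1,r+1}-\frac1{2r}I)
\end{array}
\]
Here ${\sf j}$ is the $2\times2$ rotation through a right angle and $E_{ij}$ are matrix units. The type $a=\hat a+\sigma\hat a$, up to conjugacy and scale, will be called \emph{exceptional}. Its centralizer is $U(r)$ or $U(1)\times Sp(r-1)$ respectively, and fixes $\hat a$ and $\sigma\hat a$. The operators $\ad\hat a$ and $\ad\sigma\hat a$ commute and have eigenvalues $0,\pm\ii$. On $\m_{\mathbb C}$, $\ad a$ has the eigenvalues $\pm\ii,\pm2\ii$, with $K$-irreducible eigenspaces.

The projection $\m\to\hat\g/\hat\kk$ is an isomorphism. Indeed, an element of $\g$ commuting with $\hat a$ also commutes with $\sigma\hat a$, and both spaces have dimension $r(r+1)$, respectively $4r-2$.

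The involution $\lambda^*=\lambda/(2\lambda-1)$ fixes $0$ and $1$. Take $b=\hat a$ and
\begin{equation}\label{exlax}
U=\lambda\hat a+\lambda^*\sigma\hat a,\qquad V=P(\lambda)+\sigma P(\lambda^*).
\end{equation}
Near $\lambda=\infty$ we have $V=\lambda^nQ+R$, with $R$ regular and $R(\infty)=\sigma P(\frac12)-Q_n$. By \eqref{res}, the right side of \eqref{lax} equals $\lambda[\hat a,R(\infty)]+O(1)$. Define $w\in\m$ by $w\equiv-R(\infty)$ modulo $\hat\kk$. The difference of the two sides of \eqref{lax} is then regular at $\infty$. It is invariant under $F(\lambda)\mapsto\sigma F(\lambda^*)$, so it is also regular at its only other possible pole, $\lambda=\frac12$. It vanishes at $\lambda=0$, and hence identically. We thus obtain curve flows
\[
h=(1+\sigma)(Q_0+\cdots+Q_{n-1}),
\]
whose real span is the \emph{exceptional hierarchy}. The flow $n=1$ is $\gamma_t=\gamma_x$. Modulo $\hat\kk$, the highest derivative in $Q_n$ is $(-\ad\hat a)^{1-n}D_x^{n-1}q$. If $a_\al=\ii$ or $2\ii$, then $e_\al$ has no component on which $\ad\hat a=-\ii$. So the $n$th flow has order $n$, with
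\begin{equation}\label{exlead}
d_\al=\ii^{\,n-1}\qquad(a_\al=\ii,\,2\ii).
\end{equation}
For $n\geq2$ this is incompatible with \eqref{stdisp}, because $\z=\mathbb Ra$.

Finally, take two flows from the same construction and put $\mathcal Q=\Ad(f)Q$. The series $Z=\tilde{\mathcal Q}_t+[\mathcal V,\tilde{\mathcal Q}]$ commutes with $D_x+\mathcal U$ and lies in the image of $\ad\tilde{\mathcal Q}$. Thus the leading coefficient of $\Phi^{-1}\Ad(f^{-1})Z$ lies in both $\hat\kk$ and $\hat\kk^\perp$, so $Z=0$. The same holds with the flows interchanged. Since $[\mathcal Q,\tilde{\mathcal Q}]=0$ and $\mathcal V-\lambda^n\mathcal Q$ is regular at $\infty$ (and likewise for $\tilde{\mathcal V}$), the expression $\tilde{\mathcal V}_t-\mathcal V_\tau+[\mathcal V,\tilde{\mathcal V}]$ is regular at $\infty$. As before it vanishes identically. At $\lambda=1$ this says that the curve flows commute.

\begin{theorem}\label{exist}
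For every type, the flows of the standard hierarchy commute. For the exceptional types in $SO(2r+1)$ and $Sp(r)$ there is a second commuting hierarchy, with Lax pair \eqref{exlax}. Each hierarchy contains non-degenerate flows of every order $n\ge2$, and the two have no such flow in common.
\end{theorem}

\section{Integrability conditions}

From now on we fix two commuting non-degenerate flows of orders $2\le n<m$. We work with formal series in $D_x^{-1}$ whose coefficients are equivariant differential polynomials with values in ${\rm End}(\m_{\mathbb C})$. A constant coefficient is diagonal in the root basis. If a series has a constant leading coefficient $E$, then conjugation by some $W=1+O(D_x^{-1})$ makes it block diagonal for the eigenspaces of $E$. One solves for $W$ term by term, since $\ad E$ is invertible on the off-diagonal blocks \cite{MSY}. The second coefficient of the series is thereby replaced by its block diagonal part.

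A variation $\eta=(f^{-1}\delta f)_\m$ induces the covariant variations $\delta q=D_x\eta+[q,\eta]_\m$ and $\delta w=\nabla_t\eta+[w,\eta]_\m$. The linearized flows are therefore $\nabla_t\eta=\mathcal X\eta$ and $\nabla_\tau\eta=\mathcal Y\eta$, where $\mathcal X,\mathcal Y$ have orders $n,m$ and constant leading coefficients. Write
\[
\tilde w=ED_x^{m-1}q+E'D_x^{m-2}q+\Theta(q,D_x^{m-2}q)+\cdots,
\]
where the omitted terms contain only lower derivatives. Then
\[
\mathcal Y=ED_x^m+\big(E'+E[q,\cdot\,]_\m+\Theta(q,\cdot)\big)D_x^{m-1}+\cdots .
\]
The linearized flows commute, so $[\nabla_t-\mathcal X,\mathcal Y]=[\nabla_t,\nabla_\tau]+[\nabla_\tau,\mathcal X]$. This has order at most $n-1\le m-2$.

Conjugate $\mathcal Y$ to the block diagonal form $E\Lambda^m$, where
\[
\Lambda=D_x+A+O(D_x^{-1}),\qquad A=C+T(q).
\]
Here $C=\diag(C_\al)$ is constant, and $T(q)$ is the block diagonal part of $\frac1m\big([q,\cdot\,]_\m+E^{-1}\Theta(q,\cdot)\big)$. The map $T$ is real, linear and $K$-equivariant. Conjugate $\nabla_t-\mathcal X$ in the same way and call its block diagonal part $\nabla_t-R$. Then $[\nabla_t-R,\Lambda^m]=O(D_x^{m-2})$, and so by the Leibniz rule
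\begin{equation}\label{approx}
[\nabla_t-R,\Lambda]=O(D_x^{-1}).
\end{equation}

The order of $R$ can be lowered to zero without changing $A$. Suppose that $R=R_jD_x^j+\cdots$ with $j\ge1$. Since $[\nabla_t,\Lambda]$ has order at most zero, $D_xR_j+[A,R_j]=0$. As $A$ contains no derivatives of $q$, inspection of the highest derivative shows that $R_j$ is constant and commutes with $A$. Conjugate $R$ and $\Lambda$ so that $R$ becomes block diagonal for $R_j$. This preserves $A$ and \eqref{approx}, because $W^{-1}[\nabla_t,W]=O(D_x^{-1})$. Now replace $\Lambda$ by its block diagonal part, and then $R$ by $R-R_j\Lambda^j$. Again $A$ and \eqref{approx} are preserved, and the order of $R$ has dropped.

When $R=-M+O(D_x^{-1})$, the term of order zero in \eqref{approx}, together with \eqref{curv}, gives a zero-curvature equation.

\begin{proposition}
There is an equivariant differential polynomial $M$ such that
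\begin{equation}\label{zc}
T\big(D_xw+[q,w]_\m\big)+\ad[q,w]_\kk=D_xM+[C+T(q),M].
\end{equation}
\end{proposition}

We next relate $T$ to the couplings. For a triad write $T(e_i)e_j=t_{ij}[e_i,e_j]$, for all $i\ne j$. Let $g_i^0$ and $\phi^0$ be the homogeneous parts of degrees $-1$ and $-3$ of $g_i$ and $\phi$, so that
\begin{equation}\label{top}
g_i^0=-a_i/\ell+\xi_i^2\phi^0/a_i .
\end{equation}
Compute $g_3^0$ from the second flow, and put $\Theta(e_1,e_2)=\Theta_{12}[e_1,e_2]$. By \eqref{quad}, the leading form of $\tilde N_3$ at $\xi_1=0$ is $(\tilde d_{\al_2}+\Theta_{12})\xi_2^{m-1}$. If $\tilde d_{\al_1+\al_2}=\tilde d_{\al_2}$, the leading form of $\tilde\Omega$ is $-m\tilde d_{\al_2}\xi_2^{m-1}\xi_1+O(\xi_1^2)$. Otherwise it does not vanish on $\xi_1=0$, and $t_{12}=0$. In both cases, and by the same computation for $g_2^0$,
\begin{equation}\label{resid}
\lim_{\xi_1\to0}\xi_1g_3^0=-t_{12},\qquad \lim_{\xi_1\to0}\xi_1g_2^0=t_{13},\qquad a_3t_{12}=-a_2t_{13}.
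\end{equation}
The last relation follows from \eqref{top}. The cyclic permutations of \eqref{resid} hold as well.

Equation \eqref{zc} allows only discrete values for products of the $t_{ij}$. The polynomial $M$ has weight at most $n$, since a top part of larger weight would be annihilated by $D_x+\ad T(q)$ and so be constant. Let $w^0,M^0$ be the parts of weight $n$, and put $B=T(w^0)-M^0$. Then
\[
D_xB+[T(q),B]=F(q,w^0),\qquad F(y,z):=[T(y),T(z)]-T([y,z]_\m)-\ad[y,z]_\kk .
\]
Thus $B$ begins with quadratic terms. Its symbol on $(e_\al,e_\al)$ is zero, and its symbol on $(e_\al,e_{-\al})$ is
\[
d_\al\,\frac{(-\xi')^{n-1}-\xi^{n-1}}{\xi+\xi'}\,F_\al,\qquad F_\al:=F(e_\al,e_{-\al}).
\]
The cubic symbol of $F(q,w^0)$ on $(e_\al,e_\al,e_{-\al})$ vanishes, because $2\al$ and $0$ are not weights of $\m$. Evaluating the equation at $(\xi_1,\xi_2,\xi_3)=(1,1,-2)$ gives $(2^{n-1}-1)d_\al[T(e_\al),F_\al]=0$. Hence the diagonal operator $F_\al$ commutes with $T(e_{\pm\al})$, and $e_{\pm\al}\mapsto T(e_{\pm\al})$ extends to a representation of $\mathfrak{sl}_2$ on $\m_{\mathbb C}$.

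Consider the part of $\m_{\mathbb C}$ belonging to one $\al$-string of roots, and split each eigenspace of $F_\al$ in it into irreducible modules. These are stable under $\ad[e_\al,e_{-\al}]$, which has simple spectrum on the string. So each is spanned by consecutive root vectors. We call the corresponding sets of roots \emph{$\al$-segments}. An \emph{$\al$-edge} is a pair $\{\beta,\beta+\al\}$ inside one segment; equivalently, $T(e_\al)e_\beta\ne0$.

Let $\{\al_2,\al_2+\al_1\}$ be an edge, with $l_\pm$ roots of the string and $l'_\pm$ roots of the segment on its two sides. Let $\kappa_1$ be the ratio of the eigenvalues of $T(e_{-\al_1})T(e_{\al_1})$ and $\ad e_{-\al_1}\ad e_{\al_1}$ on $e_2$. By reality $\kappa_1=t_{12}\overline{t_{13}}$. From \eqref{resid} and the representation theory of $\mathfrak{sl}_2$,
\begin{equation}\label{quant}
\kappa_1=\frac{a_2}{a_1+a_2}\,|t_{13}|^2=\frac{l'_+l'_-}{l_+l_-}.
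\end{equation}
In particular, \emph{$a_\beta/\ii$ has the same sign at both ends of an edge.}

The last condition comes from the symbols of \eqref{zc} on a triad. Fix an invariant bilinear form, positive on the real span of the roots, and normalize $(e_1,[e_2,e_3])=1$. Put $T_i=T(e_i)$ and $T_i'=T([e_j,e_k])$. Let $M_0$ be the constant term of $M$, and $M_j,M_{jk}$ its linear and quadratic symbols. Then
\begin{align}
(\xi_j+\ad C)M_j&=\omega_jT_j+[M_0,T_j],\label{z1}\\
(-\xi_i+\ad C)M_{jk}&=N_iT_i'-[T_j,M_k]-[T_k,M_j],\label{z2}\\
\textstyle\sum_i(\beta,\al_i)w_i&=\textstyle\sum_i[T_i,M_{jk}]_{\beta\beta}\qquad(\beta\in\Delta_\m).\label{z3}
\end{align}
Insert \eqref{z2} and \eqref{three} into \eqref{z3} and divide by $-\Omega$. This gives
\begin{equation}\label{sum}
\phi\,L_\beta=\sum_ig_i\Big(\frac{\pi_i^-}{\xi_i-s_i^-}-\frac{\pi_i^+}{\xi_i-s_i^+}\Big)+\rho_\beta,\qquad
L_\beta:=\sum_i\frac{(\beta,\al_i)}{a_i}\,\xi_i ,
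\end{equation}
with
\[
\pi_i^-=(T_iT_i')_{\beta\beta},\quad \pi_i^+=(T_i'T_i)_{\beta\beta},\quad s_i^-=C_{\beta-\al_i}-C_\beta,\quad s_i^+=C_\beta-C_{\beta+\al_i}.
\]
Terms with $\pi_i^\pm=0$ are omitted. The remainder $\rho_\beta$ comes from the commutators in \eqref{z2}. By \eqref{z1}, each of its terms contains a product of entries of $T_1,T_2,T_3$ around a triangle with vertex $\beta$. So $\rho_\beta=0$ unless $\al_i$-edges for two different values of $i$ meet at $\beta$.

The form $L_\beta$ is a constant multiple of $\ell$. It vanishes if and only if $(\beta,\al_i)/a_i$ is independent of $i$. The number $\mu_i:=\pi_i^--\pi_i^+$ equals $\frac12(\al_i,\al_i)$ times the difference between the numbers of roots before and after $\beta$ in its $\al_i$-segment.

\section{Couplings in rank two}

The roots in the plane of a triad form a system $\Sigma$ of type $A_2$, $B_2$ or $G_2$. Call a triad \emph{active} if some $t_{ij}\ne0$; then $\phi^0\neq0$ by \eqref{resid}. If $\Sigma$ has no active triad, \eqref{sum} gives $\phi L_{\al_1}=\phi L_{\al_2}=0$. These two linear forms cannot both vanish, so $\phi=0$ for all triads in $\Sigma$.

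Otherwise choose an active triad in $\Sigma$ for which $\max|a_i|$ is greatest, and order it so that $a_1/a_2>0$. There is no $\al_3$-edge at $\al_2$. An edge to $-\al_1$ would violate the sign rule, and an edge to $\al_2-\al_3$ would violate maximality. Hence for $\beta=\al_2$ only the term $i=1$ survives in \eqref{sum}. Its leading part, combined with \eqref{top}, is
\begin{equation}\label{oneedge}
\phi^0L_{\al_2}=\frac{\mu_1g_1^0}{\xi_1},\qquad\text{that is,}\qquad
\phi^0\Big(\frac{\mu_1\xi_1}{a_1}-L_{\al_2}\Big)=\frac{\mu_1a_1}{\ell\,\xi_1}.
\end{equation}
For $\beta=\al_1$ the same equations hold with the indices $1,2$ interchanged and $\ell$ unchanged. We claim that
\begin{equation}\label{phi0}
\phi^0=\frac{a_1a_2}{\ell\,\xi_1\xi_2}.
\end{equation}

If $L_{\al_1},L_{\al_2}\ne0$, then $\mu_1,\mu_2\ne0$, and $1/\phi^0$ is a cubic form divisible by $\ell$, $\xi_1$ and $\xi_2$. Also $g_1^0=\xi_1\phi^0L_{\al_2}/\mu_1$ has no pole on $\ell=0$, which by \eqref{top} fixes the constant in \eqref{phi0}.

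If instead $L_{\al_2}=0$, say, then $(\al_2,\al_1)/(\al_2,\al_2)=a_1/a_2>0$. Since $\al_1+\al_2$ is a root, $\al_1,\al_2$ are short roots of $G_2$ at angle $\pi/3$, and $a_2=2a_1$. With $(\al_1,\al_1)=2$ we find $L_{\al_1}=\xi_1/a_1-\xi_2/a_2\neq0$, so $\mu_2\ne0$. By the sign rule the $\al_2$-segment of $\al_1$ is $\{\al_1,\al_1+\al_2\}$. Hence $\mu_2=-1$, and the second version of \eqref{oneedge} again gives \eqref{phi0}.

From \eqref{phi0} we get $g_2^0=1/\xi_1$ and $g_1^0=-1/\xi_2$, so $t_{13}=t_{23}=1$. Thus $\{\al_2,\al_1+\al_2\}$ and $\{\al_1,\al_1+\al_2\}$ are edges, with
\[
\kappa_1=\frac{a_2}{a_1+a_2},\qquad \kappa_2=\frac{a_1}{a_1+a_2},\qquad \kappa_1+\kappa_2=1 .
\]
Both numbers are less than $1$. By \eqref{quant} both strings contain at least three roots, so $\al_1,\al_2$ are short roots of $B_2$ or $G_2$. There are three possible angles between them.

\medskip\noindent\emph{Angle $\pi/2$.}
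Here $\Sigma=B_2$ and $l_+l_-=2$. So $\kappa_1=\kappa_2=\frac12$, $a_1=a_2$ and $\al_1-\al_2\in\Delta_\kk$. Up to order and sign this is the only triad in $\Sigma$. Both edges have the same shift $s=C_{\al_1}-C_{\al_1+\al_2}$, and $\pi^+=\frac12$ when $(\al_1,\al_1)=1$. The full equation \eqref{sum} for $\beta=\al_2$ is $\phi\,(\xi_2-\xi_1)/a_1=-g_1/(\xi_1-s)$. By \eqref{three} this means
\[
\phi\,\big(\xi_1\xi_2+(a_1+s)\xi_1-s\xi_2\big)=a_1^2/\ell .
\]
The equation for $\beta=\al_1$ has $\xi_1,\xi_2$ interchanged in the bracket. Therefore $s=-a_1/2$, and
\begin{equation}\label{conic}
\phi=\frac{a_1^2}{\ell\,\Gamma},\qquad g_1=-\frac{\xi_1+\frac12a_1}{\Gamma},\qquad \Gamma:=\xi_1\xi_2+\tfrac12a_1(\xi_1+\xi_2).
\end{equation}

\medskip\noindent\emph{Angle $2\pi/3$.}
Here $l_+l_-=4$, so $\kappa_1,\kappa_2\in\{\frac14,\frac12\}$. Both must equal $\frac12$, and $a_1=a_2$. The $\al_1$-segment of $\al_2$ has three roots and cannot contain $\al_2-\al_1\in\Delta_\kk$. So it contains $\al_2+2\al_1$, contradicting maximality.

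\medskip\noindent\emph{Angle $\pi/3$.}
Here $l_+l_-=3$, and we may assume $\kappa_1=\frac23$, $a_2=2a_1$. Then $\{\al_2-\al_1,\al_2,\al_2+\al_1\}$ is an $\al_1$-segment and $\{\al_1,\al_1+\al_2\}$ is an $\al_2$-segment. The roots with $a_\beta/a_1=1,2,3$ span three irreducible $K$-modules, on each of which $C$ is a scalar. Their sum is invariant under $T$, and we restrict \eqref{z1}--\eqref{z3} to it. For $\beta=\al_2$ we have $L_\beta=0$, $\pi_1^-=\pi_1^+\neq0$ and $g_1\neq0$, so \eqref{sum} gives $s_1^-=s_1^+$. Hence $C_\beta={\rm const}-\nu a_\beta$ for some $\nu$.

Now pass to the active triad $(\al_1,\al_2-\al_1,-\al_2)$ and rename it $(\al_1,\al_2,\al_3)$. Then $a_2=a_1$, $a_3=-2a_1$, and all denominators in \eqref{sum} equal $y_i:=\xi_i-\nu a_i$. Since $M_j$ is a polynomial, \eqref{z1} shows that $M_0$ increases by $c_j:=-\omega_{\al_j}(\nu a_j)$ along every $\al_j$-edge. Thus $M_j=m_jT_j$ with $y_jm_j=\omega_j+c_j$. The roots $\al_1,\al_1+\al_2,2\al_1+\al_2$ form a triangle of edges, so $\sum c_j=0$ and $\sum y_jm_j=\Omega$. Put $Z_i=[T_i,[T_j,T_k]]_{\beta\beta}$. Using $\sum Z_i=\sum y_i=0$ we find
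\[
-\Omega\rho_\beta=\sum_i\frac{m_k-m_j}{y_i}\,Z_i=\frac{Z_2y_3-Z_3y_2}{y_1y_2y_3}\,\Omega .
\]
Also $\ell=a_1y_2-a_2y_1$. By \eqref{sum} and \eqref{three}, it follows that $\phi\,\Pi_\beta$ is homogeneous of degree $-2$ in $y$, where
\[
\Pi_\beta=L_\beta-\sum_i\mu_i\,\frac{\xi_i(\xi_i+a_i)}{a_iy_i}.
\]
The reflection in $\al_1-\al_2\in\Delta_\kk$ permutes the segments and interchanges $\al_1,\al_2$. For $\beta=\al_1$ and $(\al_1,\al_1)=2$ we therefore have $(\mu_1,\mu_2,\mu_3)=(0,-2,1)$ and $L_{\al_1}=3(y_1-y_2)/(2a_1)$. Thus
\[
\Pi_{\al_1}=\frac{y_1}{a_1}+(2\nu+1)-2\nu(\nu+1)\frac{a_1y_1}{y_2y_3},
\]
and $\Pi_{\al_2}$ is obtained by interchanging $y_1,y_2$. Since $\phi\ne0$, the ratio $\Pi_{\al_1}/\Pi_{\al_2}$ is homogeneous, and so equals $y_1/y_2$. This requires $2\nu+1=\nu(\nu+1)=0$, which is impossible.

\begin{proposition}\label{dich}
For commuting non-degenerate flows of different orders, each triad either has $\phi=0$ or is \emph{special}. In a special triad, after reordering, $\al_1,\al_2$ are orthogonal short roots with $a_1=a_2$, and $\phi$ is given by \eqref{conic}.
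\end{proposition}

\section{Classification of integrable curve flows}

Since $N_i=\Omega g_i$ is a polynomial, $\ell$ divides $\Omega$ when $\phi=0$. This means
\begin{equation}\label{add}
\omega_{\al_1}(\lambda a_1)+\omega_{\al_2}(\lambda a_2)+\omega_{\al_3}(\lambda a_3)=0\quad\text{for all }\lambda .
\end{equation}
For a special triad $\Gamma$ divides $\Omega$, which means
\begin{equation}\label{conadd}
\omega_{\al_1}(\xi_1)+\omega_{\al_1}(\xi_2)=\omega_{\al_1+\al_2}(\xi_1+\xi_2)\quad\text{on }\Gamma=0 .
\end{equation}
The conic has a branch with $\xi_1\to\infty$ and $\xi_2$ bounded. So in any non-zero polynomial solution of \eqref{conadd} without constant terms, $\omega_{\al_1}$ and $\omega_{\al_1+\al_2}$ have the same degree and leading coefficient.

Put $b(\al)=d_\al a_\al^n$ on $\Delta_\m$ and $b=0$ on $\Delta_\kk$. This function is odd. It is additive on all triples of roots with sum zero, except for the special triads, where $b(\al_1+\al_2)=2^nb(\al_1)\ne b(\al_1)+b(\al_2)$.

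Suppose that a special triad exists. Then $\Delta$ has type $B_r$, $C_r$ or $F_4$, and we use the usual coordinates $\ep_i$.

\emph{Type $B_r$.} Take $\al_1=\ep_1$, $\al_2=\ep_2$. If $\ep_l(a)\ne\pm a_1$ for some $l>2$, then non-special triples give
\[
b(\ep_1+\ep_2)=b(\ep_1-\ep_l)+b(\ep_2+\ep_l)=b(\ep_1)+b(\ep_2),
\]
a contradiction. So all $\ep_l(a)=\pm a_1$, and $a$ is exceptional.

\emph{Type $C_r$.} Take $\al_{1,2}=\ep_1\pm\ep_2$, so that $\ep_2(a)=0$. If $\ep_l(a)\ne0$ for some $l>2$, then
\[
b(2\ep_1)=b(\ep_1+\ep_l)+b(\ep_1-\ep_l)=b(\al_1)+b(\ep_l-\ep_2)+b(\al_2)+b(\ep_2-\ep_l),
\]
again a contradiction. So $a$ is exceptional.

\emph{Type $F_4$.} Take $\al_1=\ep_1$, $\al_2=\ep_2$. The argument for the subsystem $B_4$ gives $\ep_3(a)=\ep_4(a)=a_1$, after changes of sign. The argument for the subsystem $C_3$ in the span of $\ep_1,\ep_2,\ep_3+\ep_4$ gives $(\ep_3+\ep_4)(a)=0$. So this type does not occur.

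We can now match the two given flows with flows from Section~3.

If there is no special triad, \eqref{add} shows that $\al\mapsto\omega_\al(-\lambda a_\al)$, extended by zero on $\Delta_\kk$, is odd and additive. By induction on height it is linear. So it has the form $-\sum_{j=1}^n\al(b_j)\lambda^j$ with $b_j\in\z_{\mathbb C}$, and the $b_j$ are real by \eqref{skew}. The same applies to the second flow. By \eqref{stdisp} there are two standard flows, of orders $n$ and $m$, with the given dispersions. They satisfy \eqref{add}, so by Proposition~\ref{dich} their couplings also vanish.

If there is a special triad, scale $a$ as in Section~3. All triads have $(a_1,a_2,a_3)=\pm(\ii,\ii,-2\ii)$ up to order, and $\omega_\al$ depends only on $a_\al$. Hence all triads violate \eqref{add} and are special. Every flow of the exceptional hierarchy satisfies \eqref{conadd} too. This is clear for the first flow. For the $j$th flow, $j\ge2$, it follows from Proposition~\ref{dich} applied to the flows $j$ and $j+1$, because \eqref{exlead} rules out \eqref{add}. By \eqref{skew}, a dispersion of degree $j$ has its leading coefficient in $\ii^{\,j-1}\mathbb R$. So by \eqref{exlead} we can subtract real multiples of exceptional flows, degree by degree, until the dispersions vanish. This produces two exceptional flows, of orders $n$ and $m$, with the given dispersions and with the couplings \eqref{conic}.

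It remains to see that dispersions and couplings determine a commuting pair. For this we need a bound on common factors, which plays the role of Beukers' theorem \cite{Beu} in \cite{SaW}. In the language of \cite{ZS}, it limits the degeneracy of the dispersion laws.

\begin{lemma}\label{gcd}
Let $k\ge3$ and $4\le n<m$, and let all $d_i,\tilde d_i$ be non-zero. On the hyperplane $\xi_0+\cdots+\xi_k=0$, a common factor of $\sum d_i\xi_i^n$ and $\sum\tilde d_i\xi_i^m$ has degree at most $3$.
\end{lemma}

\begin{proof}
Put $n'=n-1$ and $m'=m-1$. The differential of the first form vanishes only where all $d_i\xi_i^{n'}$ are equal, that is, on finitely many lines. So this form has no repeated factor. Let $Y$ be the zero set of an irreducible common factor; it has dimension $k-1$. Off these lines the second differential is a multiple of the first along $Y$, so
\[
\tilde d_i\xi_i^{m'}=\zeta+\vartheta\,d_i\xi_i^{n'}\qquad(0\le i\le k).
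\]
The multipliers $\zeta,\vartheta$ are rational functions on $Y$, and $\vartheta$ is homogeneous of degree $m-n$. The map $(\zeta,\vartheta)$ has finite fibers. Hence $k=3$ and the map is dominant.

Fix a generic $\vartheta\neq0$ and follow a branch of its level curve on which $\zeta\to\infty$. By homogeneity this branch does not lie in a line through the origin. Along it
\[
\xi_i=u_i\zeta^{1/m'}\psi\big(z_i\zeta^{n'/m'-1}\big),\qquad \tilde d_iu_i^{m'}=1,\qquad z_i=\vartheta d_iu_i^{n'}\neq0,
\]
where $\psi(z)^{m'}=1+z\psi(z)^{n'}$ and $\psi(0)=1$. By Lagrange inversion, the coefficient of $z^j$ in $\psi$ is
\[
\frac1{1+jn'}\binom{(1+jn')/m'}{j}.
\]
It can vanish only if $j\ge2$ and $m'$ divides $1+jn'$. So four consecutive coefficients are non-zero: for $m'\ge5$ the zeros lie in one residue class modulo $m'$, and for $(n',m')=(3,4)$ we take $j=0,1,2,3$.

From $\sum\xi_i=0$ we get $\sum u_iz_i^j=0$ for these four values of $j$. By Vandermonde's determinant, the $u_i$ sum to zero over each class of equal $z_i$. A single class would put the branch in a line. So there are two pairs, and $\xi_0+\xi_i=0$ on the branch for some $i$. The cone over the branch is Zariski dense in $Y$. Thus $Y$ is one of the three planes $\xi_0+\xi_i=0$.
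\end{proof}

Now subtract the matching flows from the given ones, and call the differences $\delta h,\delta\tilde h$. Suppose that $\delta h_\m,\delta\tilde h_\m$ are not both zero, and let $k$ be the lowest degree occurring in them. By Proposition~\ref{data}, $k\ge3$ and $\delta h_0=\delta\tilde h_0=0$. By \eqref{constr} the $\kk$-parts begin in degree greater than $k$.

Let $\delta p,\delta\tilde p$, not both zero, be the symbols of $\delta h,\delta\tilde h$ on $e_{\al_1},\ldots,e_{\al_k}$. Put $\al_0=-\sum_{i\geq1}\al_i\in\Delta_\m$, $\xi_0=-\sum_{i\geq1}\xi_i$ and $\Omega_k=\sum_{i=0}^k\omega_{\al_i}(\xi_i)$. By \eqref{tors}, the corresponding symbols of $\delta w,\delta\tilde w$ are $-(1+\xi_0/a_{\al_0})$ times $\delta p,\delta\tilde p$. Subtracting the first equation in \eqref{comm} for the two pairs gives, in degree $k$,
\[
\Omega_k\,\delta\tilde p=\tilde\Omega_k\,\delta p .
\]
So $\delta p\ne0$. Since $\deg\Omega_k=n$ and $\deg\delta p\le n-1-k$, the polynomials $\Omega_k,\tilde\Omega_k$ have a common factor of degree at least $k+1\ge4$. In particular $n\ge4$, and their leading forms contradict Lemma~\ref{gcd}. Hence $\delta h_\m=\delta\tilde h_\m=0$, and then $\delta h=\delta\tilde h=0$ by \eqref{constr}. Together with Theorem~\ref{exist}, this proves the main result.

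\begin{theorem}\label{main}
Let $G$ be a compact connected Lie group with simple Lie algebra, and let $a\ne0$ be arbitrary. Two non-degenerate curve flows of type $a$ and of different orders commute if and only if one of the following holds:
\begin{enumerate}
\item[(i)] both belong to the standard hierarchy;
\item[(ii)] $\g$ is $\mathfrak{so}(2r+1)$ or $\mathfrak{sp}(r)$ with $r\geq2$, the type $a$ is exceptional, and both belong to the exceptional hierarchy.
\end{enumerate}
In particular, every integrable curve flow has a Lax pair and commuting flows of all orders.
\end{theorem}

As an application, consider the second-order flows
\[
\gamma_t=\varphi(\ad\gamma_x)\nabla_x\gamma_x .
\]
Here $\nabla_x$ is the Riemannian covariant derivative, so that $\nabla_x\gamma_x$ corresponds to $[q,a]$, and $\varphi$ is an odd function from $\ii\mathbb R\setminus\{0\}$ to itself. These are non-degenerate curve flows for every type, with $\omega_\al=\varphi(a_\al)\,\xi(\xi+a_\al)$. A second-order flow is determined by its dispersions. So the flow is standard if and only if \eqref{add} holds, that is, $\sum a_i^2\varphi(a_i)=0$ on all triads. For an exceptional type it is exceptional if and only if \eqref{conadd} holds, that is, $\varphi(\ii)=\varphi(2\ii)$.

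The sum $\sum a_i^2\varphi(a_i)$ always vanishes for $\varphi(z)=1/z$. It never vanishes for $\varphi(z)=z$, where it equals $3a_1a_2a_3$, or for $\varphi(z)=z/|z|$. Triads are absent precisely when $[\m,\m]\subseteq\kk$.

\begin{corollary}\label{schr}
For curves of type $a$ in $G$:
\begin{enumerate}
\item[(i)] the chiral Schr\"odinger map $\gamma_t=[\gamma_x,\nabla_x\gamma_x]$ is integrable if and only if $(\g,\kk)$ is a Hermitian symmetric pair;
\item[(ii)] the flow $\gamma_t=J\nabla_x\gamma_x$, where $J=\ad\gamma_x/|\ad\gamma_x|$ is the complex structure of the orbit, is integrable if and only if $(\g,\kk)$ is a Hermitian symmetric pair or $a$ is exceptional;
\item[(iii)] the flow $\gamma_t=(\ad\gamma_x)^{-1}\nabla_x\gamma_x$ is always integrable (cf.\ \cite{TT}).
\end{enumerate}
\end{corollary}

\section{Concluding remarks}

On the orbits used in \cite{Anco1}, the three flows in Corollary~\ref{schr} coincide up to a scaling of $t$. The chiral Schr\"odinger map is defined for curves of every type, but its integrability requires the Hermitian symmetric condition. With $a$ normalized as in Section~3, the lowest non-trivial exceptional flow is the flow (ii), which takes the polynomial form
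\[
\gamma_t=\tfrac16\big(7\ad\gamma_x+(\ad\gamma_x)^3\big)\nabla_x\gamma_x .
\]

For the non-degenerate exceptional flows, the left side of \eqref{z3} is $-\Omega\phi L_\beta$, which is non-zero for $\beta=\al_1$. So $[q,w]_\kk$ is not a total derivative, and the frame connection $\theta$ is nonlocal although the curve flow is local. This explains why these flows are not found by starting from local soliton equations in a parallel frame.

Onishchik's list \cite{Oni} has one further transitive action on a Hermitian symmetric space, that of $G_2\subset SO(7)$ on the five-dimensional quadric. It appears in Section~5 as the case of angle $\pi/3$. It is excluded there by the terms of lower weight, which come from the curvature of the group.

The classification does not cover degenerate or non-polynomial flows, or nonlocal ones such as the chiral wave map. Whether the exceptional hierarchies are bi-Hamiltonian is also left open.

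\end{document}
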